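\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{mcy}{"58}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\pp}{\mathfrak p}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cores}{cores}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
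\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the structure theorem for Shafarevich--Tate groups]{A short proof of the structure theorem for\\ Shafarevich--Tate groups of higher weight modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Masoero, extending work of Kolyvagin, expressed the elementary divisors of the $\pp$-primary Shafarevich--Tate group of a higher weight modular form in terms of the divisibility of derived Heegner cycles. We give a short proof of this theorem, based on a greedy choice of auxiliary primes. The proof uses no Cassels-type pairing, no rigidity theorem for Kolyvagin systems and no prior knowledge that the group is finite. It also yields the structure theorem for Bloch--Kato Selmer groups of arbitrary corank.
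\end{abstract}

\maketitle

\section{Introduction}

The Shafarevich--Tate group of an elliptic curve is the part of its Selmer group that rational points do not account for. For a curve over $\Q$ with a Heegner point of infinite order, Kolyvagin showed that this group is finite. For almost all $p$ he also determined its $p$-primary part up to isomorphism (\cite{Kol-sha}; see also McCallum's account \cite{McC}).

In higher weight, Heegner points are replaced by the Heegner cycles of Nekov\'a\v r (\cite{Nek}). Let $f$ be a non-CM newform of even weight $k\geq4$ on $\Gamma_0(N)$, and let $K$ be an imaginary quadratic field in which the primes dividing $N$ split. Let $\cO$ be the completion of the ring of integers of the Hecke field of $f$ at a prime $\pp$ above $p$, and let $W$ be the divisible Galois module attached to $f$ and $\pp$. The Shafarevich--Tate group $\Sha(K,W)$ is the quotient of the Bloch--Kato Selmer group $H^1_f(K,W)$ by the classes coming from algebraic cycles. When the basic Heegner cycle $y_0$ is non-torsion, Nekov\'a\v r proved that $\Sha(K,W)$ is finite, and Besser sharpened his result (\cite{Bes}). Masoero then obtained the following theorem (\cite[Theorems 1.2 and 7.3]{Mas}). Here $M_j$ is the least index of $p$-divisibility of a Kolyvagin derivative of a Heegner cycle whose conductor has $j$ prime factors.

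\begin{theorem}[Masoero]\label{thm:intro}
Let $p$ be as in \S\ref{ss:rep} and put $N_j:=M_{j-1}-M_j$. If $y_0$ is non-torsion, then $\Sha(K,W)$ is finite and
\[ \Sha(K,W)\simeq\bigoplus_{j\geq1}\bigl(\cO/p^{N_j}\cO\bigr)^2. \]
\end{theorem}

The purpose of this paper is to give a short proof of the full statement, including the decomposition under complex conjugation and the ordering of the $N_j$ (Theorem \ref{thm:main}). The companion result for Selmer groups (\cite[Theorem 8.3]{Mas}, after \cite{Kol-sel}) then takes a few more lines (Theorem \ref{thm:selmer}).

The proof has two steps. Let $Y$ be an eigenspace of a Selmer group modulo $p^M$, of exponent $p^d$. Choose an auxiliary prime at which an element of $Y$ of maximal order keeps its order, and let $Y'$ be the group obtained by switching the local condition at that prime. The first step (Proposition \ref{prop:one}) is the isomorphism
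\begin{equation}\label{eq:intro}
Y'\oplus(\cO/p^d\cO)^2\simeq Y\oplus\cO/p^M\cO .
\end{equation}
Repeating this ``greedy'' choice shows that the elementary divisors of the Selmer group occur in pairs, and it gives the exact change in the order of the Kolyvagin classes along the way. The second step (Proposition \ref{prop:exchange}) shows that the minimum $M_j$ is attained on a greedy sequence: the prime factors of a minimizing conductor can be exchanged, one at a time, for greedy primes.

Let us compare this with earlier arguments. The proof in \cite{Mas}, which follows \cite{McC}, starts from the finiteness of $\Sha(K,W)$. It needs Flach's pairing (\cite{Fla}), the fact that this pairing is perfect and alternating, and a local formula for it. It then builds by induction a triangular basis of characters of a maximal isotropic subgroup. In the language of Kolyvagin systems, Howard (\cite{How}) bounds the Selmer group by means of a generalized Flach pairing and stub Selmer modules, and Zanarella (\cite{Zan}) turns the bound into an equality by proving that the graph of core vertices is connected. More recent treatments in weight two use Selmer complexes and Stark systems (\cite{MCS}) or patched cohomology (\cite{MZ}). None of these tools is needed here. We quote only the basic properties of Heegner cycles and their derived classes (Propositions \ref{prop:euler} and \ref{prop:finite}), local and global duality, and Chebotarev's theorem.

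Several ideas are borrowed. Exchanging a prime by means of the reciprocity law goes back to Kolyvagin and McCallum (\cite[Proposition 5.2]{McC}; cf.\ \cite[Proposition 7.8]{Mas}). Transverse local conditions, Lemma \ref{lem:free} and the use of a prime to remove a largest cyclic factor come from Mazur and Rubin (\cite[Chapter 4]{MR}). Versions of \eqref{eq:intro} modulo $p$ and for lengths are due to Howard (\cite[Lemmas 1.5.3 and 1.5.8]{How}). What we add is that \eqref{eq:intro} holds as an isomorphism and can replace the pairing, and that the exchange can be made greedy, which replaces both the triangular bases and the connectedness argument.

\subsubsection*{Notation and conventions}
The prime $p$ will be a uniformizer of $\cO$, and $R_m:=\cO/p^m\cO$. For a finite $\cO$-module $X$ we write $\len X$ for its length. We put $\len x:=\len(\cO x)$ for $x\in X$, and $e(X):=\max_{x\in X}\len x$. We set $\N:=\{0,1,\dots\}$, $(a)_+:=\max\{a,0\}$ and $\min\emptyset:=\infty$.

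The absolute Galois group of a field $E$ is $G_E$, and cohomology is continuous. The localization of a class $x$ at a place $v$ is $x_v$. We fix a complex conjugation $\tau\in G_\Q$ and denote its eigenspaces by superscripts $\pm$. If a prime $l$ is inert in $K$, then $\lambda$ is the prime of $K$ above it.

\section{Galois representations, Selmer groups and Shafarevich--Tate groups}

This section fixes the hypotheses, which are those of \cite{Mas}, and recalls the duality theorems we use.

\subsection{Galois representations}\label{ss:rep}
Let $f=\sum a_nq^n$ be a normalized non-CM newform of even weight $k\geq4$ on $\Gamma_0(N)$, with $N\geq3$. Let $F$ be its Hecke field and $c_f$ the index in $\cO_F$ of the ring generated by the $a_n$. Let $K=\Q(\sqrt{-D})$ be an imaginary quadratic field with $\cO_K^\times=\{\pm1\}$ in which every prime dividing $N$ splits. We fix a prime $p$ such that
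\begin{itemize}
\item $p\nmid 6ND(k-2)!\,\varphi(N)c_f$ and $p$ is unramified in $F$;
\item the image of the $p$-adic representation of $G_\Q$ attached to $f$ contains every element of $\GL_2(\cO_F\otimes\Z_p)$ with determinant in $(\Z_p^\times)^{k-1}$.
\end{itemize}
Fix $\pp\mid p$ and let $\cO$ be the valuation ring of $F_\pp$. Let $A$ be Nekov\'a\v r's lattice (\cite[\S3]{Nek}) in the self-dual twist $V$ of the $\pp$-adic representation of $f$. It is free of rank $2$ over $\cO$ and unramified outside $Np$, and its determinant is the cyclotomic character. For $l\nmid Np$, an arithmetic Frobenius $\Fr_l$ has characteristic polynomial
\begin{equation}\label{eq:charpoly}
X^2-l^{1-k/2}a_lX+l
\end{equation}
on $A$. Put $W:=V/A$ and identify $A/p^mA$ with $W_m:=W[p^m]$ by $x\mapsto p^{-m}x$.

As $p\geq5$, the group $\SL_2(\cO)$ equals its commutator subgroup. A twist does not change the action of commutators, so for every abelian extension $E/K$ the image of $G_E$ in $\GL(A)$ contains $\SL(A)$. In particular $W^{G_E}=0$, whence
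\begin{equation}\label{eq:res}
H^1(K,W_m)=H^1(K,W)[p^m],\qquad H^1(K,W_m)\xrightarrow{\ \sim\ }H^1(E,W_m)^{\Gal(E/K)}.
\end{equation}

\subsection{Selmer and Shafarevich--Tate groups}
For a finite place $v$ of $K$, let $H^1_f(K_v,V)$ be the Bloch--Kato subspace (\cite{BK}), made of the unramified classes if $v\nmid p$ and of the crystalline ones if $v\mid p$. Let $H^1_f(K_v,W)$ be its image in $H^1(K_v,W)$, and let $H^1_f(K_v,W_m)$ be the preimage of the latter in $H^1(K_v,W_m)$. Equivalently, $H^1_f(K_v,W_m)$ is the image of the classes in $H^1(K_v,A)$ that map into $H^1_f(K_v,V)$; for $v\nmid Np$ it consists of the unramified classes (\cite[\S1.3]{Rub}). We call the classes in these submodules \emph{finite}.

The Selmer group $H^1_f(K,W)$ consists of the global classes that are finite at every $v$. It is a cofinitely generated $\cO$-module, so we can write
\begin{equation}\label{eq:sel}
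H^1_f(K,W)^\pm\simeq(F_\pp/\cO)^{r^\pm}\oplus\cX^\pm,
\end{equation}
where $\cX=\cX^+\oplus\cX^-$ is the quotient by the maximal divisible submodule and has finite length.

Let $\Lambda\subset H^1(K,A)$ be the image of the $\cO$-linear Abel--Jacobi map on homologically trivial cycles of codimension $k/2$ on the Kuga--Sato variety over $K$. It consists of Selmer classes (\cite[Corollary 2.7]{LV}), and one defines
\[ \Sha(K,W):=\operatorname{coker}\bigl(\Lambda\otimes\Q_p/\Z_p\longrightarrow H^1_f(K,W)\bigr). \]

\subsection{Duality}
The determinant gives a perfect alternating $G_\Q$-equivariant pairing $W_m\times W_m\to R_m(1)$. It induces perfect symmetric local Tate pairings
\[ \langle\cdot,\cdot\rangle_v:H^1(K_v,W_m)\times H^1(K_v,W_m)\longrightarrow R_m. \]
A submodule is \emph{Lagrangian} if it is its own orthogonal complement. Each $H^1_f(K_v,W_m)$ is Lagrangian (\cite[Proposition 3.8]{BK}, \cite[Proposition 1.4.3]{Rub}). We use global duality in the following form (\cite[Theorem 1.7.3]{Rub}).

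\begin{theorem}[Poitou--Tate]\label{thm:PT}
Let $\Sigma$ be a finite set of primes of $K$. For $v\notin\Sigma$ let $\mathcal L_v\subset H^1(K_v,W_m)$ be Lagrangian, and equal to $H^1_f(K_v,W_m)$ for almost all $v$. The classes $x\in H^1(K,W_m)$ with $x_v\in\mathcal L_v$ for all $v\notin\Sigma$ form a module of finite length, whose image in $\bigoplus_{v\in\Sigma}H^1(K_v,W_m)$ is Lagrangian for $\sum_{v\in\Sigma}\langle\cdot,\cdot\rangle_v$.
\end{theorem}

\section{Heegner cycles and their derived classes}

Here we recall the results of Nekov\'a\v r and Besser that form the arithmetic input of the proof.

\subsection{Heegner cycles}
Let $n$ be a square-free product of primes $l\nmid NDp$ that are inert in $K$, and let $K_n$ be the ring class field of conductor $n$. Then $\Gal(K_n/K_1)=\prod_{l\mid n}\langle\sigma_l\rangle$, where $\sigma_l$ is a fixed generator of the cyclic group $\Gal(K_l/K_1)$ of order $l+1$. If $l\nmid n$ is another such prime, then $\lambda$ splits completely in $K_n$, and the primes above it are totally ramified in $K_{nl}$.

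Let $y_n\in H^1(K_n,A)$ be the Abel--Jacobi image of the Heegner cycle of conductor $n$ (\cite[\S5]{Nek}). It is unramified outside $Np$. Put $y_0:=\cores_{K_1/K}(y_1)\in\Lambda$.

\begin{proposition}[{\cite[Proposition 6.1]{Nek}}]\label{prop:euler}
Let $n$ and $l\nmid n$ be as above.
\begin{enumerate}
\item $\cores_{K_{nl}/K_n}(y_{nl})=a_ly_n$.
\item Let $\Fr_l\in G_\Q$ and $\phi\in G_{K_{nl}}$ be Frobenius elements at any one prime of $\overline\Q$ above $l$. Then $y_{nl}(\phi)=u\,\Fr_l\,y_n(\phi)$ in $A/(\Fr_l^2-1)A$.
\end{enumerate}
\end{proposition}

In (2) we allow a constant $u$, equal up to sign to a power of $l$, to account for the normalization of the Frobenius action. Its value plays no role below.

\subsection{Kolyvagin classes}
For $m\geq1$, let $S_1(m)$ be the set of primes $l\nmid NDp$, inert in $K$, such that in $\cO$
\[ p^m\mid a_l,\qquad p^m\mid l+1,\qquad p^{m+1}\nmid l+1\pm a_l. \]
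Let $S_j(m)$ be the set of products of $j$ distinct primes in $S_1(m)$, and let $T_j(m)$ be the set of products of $j$ distinct primes in $\bigcup_{m'\geq m}S_1(m')$. Thus $S_0(m)=T_0(m)=\{1\}$. Put $T(m):=\bigcup_jT_j(m)$.

Let $\mathbf N\in\Z[G_K]$ be the sum of a fixed set of representatives of $\Gal(K_1/K)$. For $n\in T(m)$ set
\[ D_l:=\sum_{i=1}^l i\sigma_l^i,\qquad D_n:=\prod_{l\mid n}D_l,\qquad P(n):=\mathbf ND_ny_n\in H^1(K_n,A). \]
We have $(\sigma_l-1)D_l=l+1-\sum_{i=0}^l\sigma_l^i$. By Proposition \ref{prop:euler}(1), the image of $P(n)$ in $H^1(K_n,W_m)$ is therefore fixed by $\Gal(K_n/K)$. By \eqref{eq:res} it is the restriction of a unique \emph{Kolyvagin class}
\[ c_m(n)\in H^1(K,W_m). \]
Let $\omega(n)\in\N\cup\{\infty\}$ be the supremum of the $i$ such that $P(n)\in p^iH^1(K_n,A)$. For $1\leq i\leq m$, the class $p^{m-i}c_m(n)=c_i(n)$ vanishes exactly when $i\leq\omega(n)$. Hence
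\begin{equation}\label{eq:omega}
\len c_m(n)=\bigl(m-\omega(n)\bigr)_+ .
\end{equation}

\begin{proposition}[Nekov\'a\v r, Besser]\label{prop:finite}
There is a sign $\eps$, depending only on $f$, such that for all $n\in T_j(m)$:
\begin{enumerate}
\item $\tau$ acts on $c_m(n)$ by $\eps_j:=(-1)^j\eps$;
\item $c_m(n)_v\in H^1_f(K_v,W_m)$ for every $v\nmid n$.
\end{enumerate}
\end{proposition}

For (1), and for (2) when $v\nmid N$, see \cite[Proposition 10.2 and Lemma 11.1]{Nek} and \cite[Proposition 3.2]{Bes}. The case $v\mid N$ is Besser's analysis of the classes at the primes dividing the level (\cite[\S\S4--5]{Bes}).

\section{Local behaviour at Kolyvagin primes}

We now describe the cohomology at a prime $l\in T_1(m)$, and the localizations there of the classes $c_m(n)$.

\subsection{Finite and transverse classes}
By \eqref{eq:charpoly}, $\Fr_l$ acts on $W_m$ as an involution whose two eigenspaces are free of rank $1$. So $G_{K_\lambda}$ acts trivially and
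\[ H^1(K_\lambda,W_m)=\Hom(G_{K_\lambda},W_m). \]
In particular $H^1(K_\lambda,W_i)=H^1(K_\lambda,W_m)[p^i]$ for $i\leq m$.

Let $E_\lambda$ be the completion of $K_l$ at a prime above $\lambda$. It is also the completion of $K_{nl}$ when $l\nmid n$. A class in $H^1(K_\lambda,W_m)$ is \emph{transverse} if it vanishes on $G_{E_\lambda}$.

\begin{lemma}\label{lem:plane}
The two eigenspaces $H^1(K_\lambda,W_m)^\pm$ are orthogonal. Each has an $R_m$-basis $b_f,b_\tr$, whose members generate its finite and its transverse classes respectively, such that
\[ \langle b_f,b_f\rangle_\lambda=\langle b_\tr,b_\tr\rangle_\lambda=0,\qquad\langle b_f,b_\tr\rangle_\lambda=1. \]
In particular, the transverse classes form a Lagrangian submodule.
\end{lemma}

\begin{proof}
By local class field theory, $\Hom(G_{K_\lambda},\Z/p^m\Z)$ has a basis formed by an unramified character $\chi_f$ and a character $\chi_\tr$ of $\Gal(E_\lambda/K_\lambda)$. Thus $H^1(K_\lambda,W_m)$ is the direct sum of its finite part $\chi_f\otimes W_m$ and its transverse part $\chi_\tr\otimes W_m$. Both are isotropic, because $\chi\cup\chi=0$ for odd $p$.

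The generator of $\Gal(K_\lambda/\Q_l)=\Gal(K/\Q)$ fixes $\chi_f$, negates $\chi_\tr$ and acts on $W_m$ by $\Fr_l$. So each of the two parts has eigenspaces that are free of rank $1$. The pairing is invariant under this generator. Hence the eigenspaces are orthogonal and the pairing is perfect on each, which allows us to scale $b_\tr$ as required.
\end{proof}

\subsection{Localizations of Kolyvagin classes}
The next result is essentially \cite[\S\S9--10]{Nek} together with \cite[Lemma 1.7.3]{How}. We include the computation because our conductors mix primes from different sets $S_1(m')$.

\begin{proposition}\label{prop:fs}
If $nl\in T(m)$ with $l$ prime, then $c_m(nl)_\lambda$ is transverse and
\[ \len c_m(nl)_\lambda=\len c_m(n)_\lambda. \]
\end{proposition}

\begin{proof}
Put $H:=G_{K_{nl}}$ and let $\cD\subset G_K$ be a decomposition group at $\lambda$, so that $\cD\subset G_{K_n}$. Lift $\sigma_l$ to an element $\sigma$ of the inertia subgroup of $\cD$. Let $\phi\in\cD\cap H$ be a Frobenius element; it acts on $A$ as $\Fr_l^2$. We write $\partial t$ for the coboundary $h\mapsto(h-1)t$.

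Choose cocycles $x$ on $G_{K_n}$ and $y$ on $H$ representing $P(n)$ and $\mathbf ND_ny_{nl}$. Both vanish on inertia at $l$, which acts trivially on $A$. Therefore $\sigma^{l+1}y=y$, and all the conjugate cocycles $\sigma^iy$ agree on $\cD\cap H$. By Proposition \ref{prop:euler}(1), there is $t\in A$ with
\begin{equation}\label{eq:norm}
\sum_{i=0}^l\sigma^iy=a_lx+\partial t\qquad\text{on }H.
\end{equation}
Represent $c_m(nl)$ by a cocycle $z$ on $G_K$ that equals $\sum_{i=1}^l i\sigma^iy$ modulo $p^m$ on $H$. On $\cD\cap H$ we get $z\equiv\frac{l(l+1)}2y\equiv0$, so $c_m(nl)_\lambda$ is transverse. On $H$ we have
\[ \partial\bigl(z(\sigma)\bigr)=(\sigma-1)z\equiv(l+1)y-\sum_{i=0}^l\sigma^iy\equiv-\partial t\pmod{p^m}. \]
Since $W^H=0$, this gives $z(\sigma)\equiv-t$.

Proposition \ref{prop:euler}(2) holds at every prime above $l$, so it is preserved by $\mathbf ND_n$. Thus $y(\phi)=u\Fr_l\,x(\phi)+(\Fr_l^2-1)t'$ for some $t'\in A$. Evaluating \eqref{eq:norm} at $\phi$, and using \eqref{eq:charpoly} to rewrite $\Fr_l^2-1$, we find
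\[ \bigl(u(l+1)\Fr_l-a_l\bigr)\,x(\phi)=\bigl(l^{1-k/2}a_l\Fr_l-(l+1)\bigr)\bigl(t-(l+1)t'\bigr). \]
Say $l\in S_1(m')$. Modulo $p$, the eigenvalues of $\Fr_l$ and the numbers $u$ and $l$ are all $\pm1$. Since $(l+1\pm a_l)/p^{m'}$ are units, each of the two operators above is $p^{m'}$ times an automorphism of $A$. Hence $z(\sigma)\equiv\theta\,x(\phi)\pmod{p^m}$ for some $\theta\in\GL(A)$. This proves the claim, because the transverse class $c_m(nl)_\lambda$ is determined by $z(\sigma)$ and the unramified class $c_m(n)_\lambda$ by $x(\phi)$ modulo $p^m$.
\end{proof}

\section{The structure of Shafarevich--Tate groups}

In this section we state and prove the main theorem. The assumption on $y_0$ is used only in the last step.

\subsection{The main result}
Following \cite[\S7.1]{Mas}, define
\[ M_j:=\min\bigl\{\omega(n)\bigm|\omega(n)<\infty,\ n\in S_j(\omega(n)+1)\bigr\}\in\N\cup\{\infty\}, \]
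and put $N_j:=M_{j-1}-M_j$ when both terms are finite.

\begin{theorem}\label{thm:main}
Suppose that $y_0$ is non-torsion. Then all the $M_j$ are finite, $N_1\geq N_3\geq\dots\geq0$ and $N_2\geq N_4\geq\dots\geq0$. The group $\Sha(K,W)$ is finite, and
\[ \Sha(K,W)^{-\eps}\simeq\bigoplus_{j=1,3,5,\dots}\bigl(\cO/p^{N_j}\cO\bigr)^2,\qquad
\Sha(K,W)^{\eps}\simeq\bigoplus_{j=2,4,6,\dots}\bigl(\cO/p^{N_j}\cO\bigr)^2. \]
\end{theorem}

\begin{remark}
Three points of notation should be kept in mind when comparing with \cite[Theorem 7.3]{Mas}. The cyclic factors are written there as $\Z/p^{N_j}\Z$ and must be read as cyclic $\cO$-modules; as a group, $\cO/p^{N_j}\cO$ is $(\Z/p^{N_j}\Z)^{[F_\pp:\Q_p]}$. Our indexing of the $N_j$ is the one used in the proof given there, whereas the printed statement is shifted by one. Finally, $\eps$ is the eigenvalue of $\tau$ on $y_0$, as in \cite[Proposition 4.3]{Mas}.
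\end{remark}

\subsection{Two lemmas}
We say that $l\in S_1(m)$ \emph{detects} a class $x\in H^1(K,W_m)$ if $\len x_\lambda=\len x$.

\begin{lemma}\label{lem:cheb}
Given at most four classes in $H^1(K,W_m)^+\cup H^1(K,W_m)^-$, infinitely many primes in $S_1(m)$ detect all of them.
\end{lemma}

\begin{proof}
Discard the zero classes and replace each of the others by a multiple of length $1$. We then have non-zero classes $x\in H^1(K,W_1)^\pm$, for which we fix cocycles, and we need $x_\lambda\neq0$.

Let $L:=K(W_{m+1})$. The group $\Gal(L/K)$ contains the central element $-1$, so $H^1(L/K,W_1)=0$. Hence $x$ restricts to a non-zero $G_K$-equivariant homomorphism $G_L\to W_1$. Its image spans the irreducible module $W_1$, so the homomorphism $(1\pm\tau)x:G_L\to W_1$ is also non-zero.

In a basis of $A$ in which $\tau=\operatorname{diag}(1,-1)$, choose $s\in G_K$ acting as $\operatorname{diag}(1+p^m,(1+p^m)^{-1})$, and put $\gamma:=\tau s$. For $g\in G_L$,
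\[ x\bigl((g\gamma)^2\bigr)=x(g)+x(\gamma g\gamma^{-1})+x(\gamma^2)=(1\pm\tau)x(g)+x(\gamma^2). \]
This vanishes on at most one coset of a subgroup of $G_L$ of index at least $p\geq5$. So there is a $g$ for which it is non-zero for all the given classes.

Take a finite Galois extension of $\Q$ containing $L$ through which the cocycles factor. By Chebotarev's theorem, infinitely many primes $l\nmid NDp$ are unramified in it and have $g\gamma$ as a Frobenius element. Such an $l$ is inert in $K$, and $(g\gamma)^2$ is a Frobenius element at $\lambda$, so $x_\lambda\neq0$. On $W_{m+1}$, the element $g\gamma$ has determinant $-1$ and trace $2p^m$. By \eqref{eq:charpoly}, $p^{m+1}\mid l+1$ and $a_l$ has valuation $m$. Thus $l\in S_1(m)$.
\end{proof}

For $n\in T(m)$, let $\cH_m(n)\subset H^1(K,W_m)$ be the module of classes that are transverse at the primes dividing $n$ and finite elsewhere. By \eqref{eq:res} and Propositions \ref{prop:finite} and \ref{prop:fs},
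\[ \cH_m(1)=H^1_f(K,W)[p^m],\qquad c_m(n)\in\cH_m(n)^{\eps_j}\quad\text{for }n\in T_j(m). \]
For $nl\in T(m)$ with $l$ prime, define $\cH_m^\rel(n,l)$ in the same way as $\cH_m(n)$, but with no condition at $\lambda$. Let $\cH_m^\str(n,l)$ be its submodule of classes that vanish at $\lambda$.

\begin{lemma}[{cf.\ \cite[Theorem 4.1.5]{MR}}]\label{lem:free}
For each sign, $\cH_m^\rel(n,l)^\pm\simeq R_m\oplus\cH_m^\str(n,l)^\pm$.
\end{lemma}

\begin{proof}
Let $1\leq i\leq m$. By Theorem \ref{thm:PT} and Lemma \ref{lem:plane}, the image of $\cH_i^\rel(n,l)^\pm$ in $H^1(K_\lambda,W_i)^\pm\simeq R_i^2$ is Lagrangian, so it has length $i$. Thus
\[ \len\cH_i^\rel(n,l)^\pm=i+\len\cH_i^\str(n,l)^\pm. \]
Each local condition for $W_i$ is the preimage of the one for $W_m$. By \eqref{eq:res}, the modules with index $i$ are therefore the $p^i$-torsion submodules of those with index $m$. So the two sides of the asserted isomorphism have $p^i$-torsion of the same length for every $i$, and these lengths determine a finite $\cO$-module.
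\end{proof}

\subsection{Greedy sequences}
The following proposition takes the place of the Flach--Cassels pairing.

\begin{proposition}\label{prop:one}
Let $n\in T(M)$ and let $l\in S_1(M)$ be prime to $n$. Fix a sign and put $Y:=\cH_M(n)^\pm$, $Y':=\cH_M(nl)^\pm$ and $d:=e(Y)$. If $l$ detects an element $x\in Y$ of length $d$, then
\begin{enumerate}
\item $Y'\oplus R_d^2\simeq Y\oplus R_M$;
\item $\len c_\lambda=(\len c-d)_+$ for every $c\in Y'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $X:=\cH_M^\rel(n,l)^\pm$ and $Y^0:=\cH_M^\str(n,l)^\pm$. For $z\in X$ write $z_\lambda=\alpha(z)b_f+\beta(z)b_\tr$ as in Lemma \ref{lem:plane}. Then $Y=\ker\beta$, $Y'=\ker\alpha$ and $Y^0=Y\cap Y'$. The map $\alpha$ sends $\cO x$ isomorphically onto $R_M[p^d]$, which contains $\alpha(Y)$. Hence
\[ Y=\cO x\oplus Y^0. \]
By Lemma \ref{lem:free}, $X/Y^0$ has length $M$, so $\beta(X)\simeq X/Y$ has length $M-d$. Thus $X=Y+\cO z$ for some $z$ with $\beta(z)=p^d$. Theorem \ref{thm:PT} gives $0=\langle z_\lambda,z_\lambda\rangle_\lambda=2p^d\alpha(z)$. So $R_M[p^d]$ contains all of $\alpha(X)$, and
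\[ X=\cO x\oplus Y'. \]
These two decompositions and Lemma \ref{lem:free} prove (1):
\[ Y'\oplus R_d^2\simeq X\oplus R_d\simeq R_M\oplus Y^0\oplus R_d\simeq R_M\oplus Y. \]
Multiplying by $p^d$, we see that $Y'/Y'[p^d]\simeq p^dY'$ has length $M-d$. The quotient $Y'/Y^0$ also has length $M-d$, and $Y^0\subset Y'[p^d]$. So the kernel $Y^0$ of localization on $Y'$ equals $Y'[p^d]$, which proves (2).
\end{proof}

\begin{definition}
A sequence $l_1,\dots,l_j$ of distinct primes in $S_1(M)$, with partial products $n_i:=l_1\cdots l_i$ and $n_0:=1$, is \emph{$M$-greedy} if each $l_i$ detects an element of maximal length of $\cH_M(n_{i-1})^+$ and one of $\cH_M(n_{i-1})^-$.
\end{definition}

By Lemma \ref{lem:cheb}, every $M$-greedy sequence, including the empty one, can be extended by one prime in infinitely many ways. Moreover, \emph{the new prime can be required to detect any two further eigenclasses}.

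Recall $r^\pm$ and $\cX^\pm$ from \eqref{eq:sel}, and put $J^\pm:=\{r^\pm+1,\,r^\pm+3,\,r^\pm+5,\dots\}$.

\begin{corollary}\label{cor:pairs}
For each sign there is a non-increasing sequence $(d_j^\pm)_{j\in J^\pm}$ in $\N$ such that
\[ \cX^\pm\simeq\bigoplus_{j\in J^\pm}R_{d_j^\pm}^2 . \]
Set $d_j^\pm:=\infty$ for $j\notin J^\pm$. If $M>e(\cX)$ and $l_1,\dots,l_{j-1}$ is $M$-greedy, then
\[ e\bigl(\cH_M(n_{j-1})^\pm\bigr)=\min\{M,d_j^\pm\}. \]
\end{corollary}

\begin{proof}
Fix $M>e(\cX)$ and an $M$-greedy sequence, and extend it indefinitely. Put $Y_i:=\cH_M(n_i)^\pm$. Proposition \ref{prop:one}(1) and the uniqueness of elementary divisors give two rules:
\begin{itemize}
\item if $Y_i\simeq R_M\oplus Z$, then $Y_{i+1}\simeq Z$;
\item if $e(Y_i)=d<M$, then $Y_i\simeq R_d^2\oplus Z$ for some $Z$, and $Y_{i+1}\simeq R_M\oplus Z$.
\end{itemize}
We start from $Y_0\simeq R_M^{r^\pm}\oplus\cX^\pm$. By the first rule, $e(Y_i)=M$ for $i<r^\pm$ and $Y_{r^\pm}\simeq\cX^\pm$. From then on the two rules alternate:
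\[ R_d^2\oplus Z\ \rightsquigarrow\ R_M\oplus Z\ \rightsquigarrow\ Z. \]
Each pair of steps removes two copies of the largest remaining cyclic factor of $\cX^\pm$. Both claims follow with $d_j^\pm:=e(Y_{j-1})$ for $j\in J^\pm$. These numbers are determined by $\cX^\pm$, so they depend neither on $M$ nor on the sequence.
\end{proof}

\subsection{Exchanging primes}
Next we show that greedy sequences suffice to compute the $M_j$.

\begin{proposition}\label{prop:exchange}
Let $M\geq m\geq1$. If $c_m(n)\neq0$ for some $n\in T_j(m)$, then $c_m(n_j)\neq0$ for some $M$-greedy sequence $l_1,\dots,l_j$.
\end{proposition}

\begin{proof}
Suppose that $n\in T_j(m)$ satisfies $c_m(n)\neq0$ and is divisible by the product $n_i$ of an $M$-greedy sequence with $i<j$ terms. At the start, $i=0$. Let $q$ be a prime factor of $n/n_i$, and let $\mathfrak q$ be the prime of $K$ above it. By Lemma \ref{lem:free} there is a class
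\[ x\in\cH_m^\rel(n/q,q)^{\eps_{j+1}}\qquad\text{with }\len x=m. \]
Extend the greedy sequence by a prime $l\nmid n$ that also detects $x$ and $c_m(n)$.

In $H^1(K_\lambda,W_m)^{\eps_{j+1}}$, the class $x_\lambda$ is a unit multiple of $b_f$. By Proposition \ref{prop:fs}, $c_m(nl)_\lambda$ is a non-zero multiple of $b_\tr$. Away from $\lambda$ and $\mathfrak q$, the classes $x$ and $c_m(nl)$ satisfy the same Lagrangian conditions. So Theorem \ref{thm:PT} gives
\[ \langle x_{\mathfrak q},c_m(nl)_{\mathfrak q}\rangle_{\mathfrak q}=-\langle x_\lambda,c_m(nl)_\lambda\rangle_\lambda\neq0. \]
Thus $c_m(nl)_{\mathfrak q}\neq0$, and Proposition \ref{prop:fs}, applied at $q$, shows that $c_m(nl/q)\neq0$. Replace $n$ by $nl/q$ and $i$ by $i+1$, and repeat until $i=j$.
\end{proof}

\begin{corollary}\label{cor:max}
For all $M\geq1$ and $j\geq0$, the maximum of $\len c_M(n_j)$ over the $M$-greedy sequences $l_1,\dots,l_j$ is $(M-M_j)_+$.
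\end{corollary}

\begin{proof}
Let $m\geq1$ be minimal such that $c_m(n)\neq0$ for some $n\in T_j(m)$. If there is no such $m$, then $M_j=\infty$ and the claim is clear. By minimality, $\omega(n)\geq\min\{M,m-1\}$ for all $n\in T_j(M)$. If $M\geq m$, Proposition \ref{prop:exchange} therefore gives an $M$-greedy sequence with $\omega(n_j)=m-1$. By \eqref{eq:omega}, the maximum is $(M-m+1)_+$ for every $M$.

The case $M=m$ gives $n_j\in S_j(m)$ with $\omega(n_j)=m-1$, so $M_j\leq m-1$. Conversely, if $n\in S_j(\omega(n)+1)$ then $c_{\omega(n)+1}(n)\neq0$, so $\omega(n)\geq m-1$. Hence $M_j=m-1$.
\end{proof}

\subsection{Proof of the theorem}
Both structure theorems are consequences of one identity.

\begin{proposition}\label{prop:key}
For every $j\geq1$ we have $M_{j-1}=M_j+d_j^{\eps_j}$ in $\N\cup\{\infty\}$.
\end{proposition}

\begin{proof}
Put $d:=d_j^{\eps_j}$ and take $M>e(\cX)$. Let $l_1,\dots,l_j$ be $M$-greedy, and let $\lambda$ lie above $l_j$. By Proposition \ref{prop:fs}, Proposition \ref{prop:one}(2) and Corollary \ref{cor:pairs},
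\[ \len c_M(n_{j-1})\ \geq\ \len c_M(n_{j-1})_\lambda=\len c_M(n_j)_\lambda=\bigl(\len c_M(n_j)-d\bigr)_+ . \]
Given any $M$-greedy $l_1,\dots,l_{j-1}$, we can choose $l_j$ so that it also detects $c_M(n_{j-1})$, and then equality holds. So the two ends have the same maximum over all $M$-greedy sequences. By Corollary \ref{cor:max}, this says that $(M-M_{j-1})_+=(M-M_j-d)_+$. Now let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The class $c_m(1)$ is the image of $y_0$ in $H^1(K,W_m)$. Since $H^1(K,A)=\varprojlim H^1(K,A/p^mA)$, it is non-zero for large $m$. Thus $M_0=\omega(1)$ is finite. By Proposition \ref{prop:key} and induction, all the $M_j$ and all the $d_j^{\eps_j}$ are finite, and $d_j^{\eps_j}=N_j$. In particular $1\in J^{-\eps}$ and $2\in J^\eps$, which means that $r^{-\eps}=0$ and $r^\eps=1$.

The maximal divisible submodule of $H^1_f(K,W)$ is therefore isomorphic to $F_\pp/\cO$. The image of $\Lambda\otimes\Q_p/\Z_p$ is a divisible submodule, and it is non-zero because it contains the $c_m(1)$. So the two coincide and $\Sha(K,W)=\cX$. The remaining assertions are now those of Corollary \ref{cor:pairs}.
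\end{proof}

Summing the $N_j$ gives the order of the group.

\begin{corollary}
If $y_0$ is non-torsion, then $\len\Sha(K,W)=2\bigl(M_0-\min_jM_j\bigr)$.
\end{corollary}

\section{The structure of Selmer groups}

Finally, we drop the assumption on $y_0$ and suppose only that $c_m(n)\neq0$ for some $m\geq1$ and some $n\in T(m)$. By the proof of Corollary \ref{cor:max}, some $M_j$ is then finite. Let $\mu$ be the least such $j$.

\begin{theorem}\label{thm:selmer}
We have $r^{\eps_\mu}=\mu+1$, and $\mu-r^{-\eps_\mu}$ is even and non-negative. Moreover, $d_j^{\eps_j}=N_j$ for all $j>\mu$. Thus
\[ \cX^{\eps_\mu}\simeq R_{N_{\mu+2}}^2\oplus R_{N_{\mu+4}}^2\oplus\cdots,\qquad
\cX^{-\eps_\mu}\simeq Z^2\oplus R_{N_{\mu+1}}^2\oplus R_{N_{\mu+3}}^2\oplus\cdots, \]
where $Z$ is a direct sum of $(\mu-r^{-\eps_\mu})/2$ cyclic modules of length at least $N_{\mu+1}$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:key}, $M_j$ and $d_j^{\eps_j}=N_j$ are finite for $j>\mu$, while $d_\mu^{\eps_\mu}=\infty$ if $\mu\geq1$. Hence $J^{\eps_\mu}$ contains $\mu+2$ but not $\mu$, and $J^{-\eps_\mu}$ contains $\mu+1$. This gives the statements on $r^\pm$, and Corollary \ref{cor:pairs} gives the rest.
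\end{proof}

\end{document}
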